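\documentclass[prl,preprint,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\fb}{\bar f}

\begin{document}

\title{Mott and Wiedemann--Franz laws for the two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{The thermoelectric response of a metal is summarized by the Mott formula and the Wiedemann--Franz law. Hazlett, Ha and Chin \cite{HHC} extracted the Seebeck coefficient $\cS$ and Lorenz number $\cL$ of a two-dimensional (2D) Bose gas, reported a negative $\cS$ in the superfluid, and asked for bosonic counterparts of the two laws. Here we derive them. For a classical Bose field with Ohmic damping we compute the thermoelectric and thermal coefficients exactly, at any interaction strength and on both sides of the superfluid transition. They give $\cL=\cS(\theta-\cS)$, where $\theta$ is the entropy carried per drifting atom. The same law holds, up to an explicit small term, for a closed gas flowing past obstacles of any shape, where it predicts a peak in $\cL$. In the normal gas we map the quantum collision integral onto a resistor network and bound $\cL$ from both sides at every degeneracy. In all three descriptions $\cS$ is never negative.}

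Near equilibrium, the particle flux $j_p$ and the entropy flux $j_s=(j_e-\mu j_p)/T$ are linear in the gradients of the chemical potential $\mu$ and temperature $T$:
\begin{equation}
\begin{pmatrix} j_p\\ j_s\end{pmatrix}=-\hat G\begin{pmatrix}\nabla\mu\\ \nabla T\end{pmatrix},\qquad
\hat G=\sigma\begin{pmatrix}1&\cS\\ \cS&\cL+\cS^2\end{pmatrix}.
\label{def}
\end{equation}
Here $j_e$ is the energy flux, $\sigma$ is the conductivity, $\mu$ includes any external potential, and $k_B=1$. The thermal conductivity is $K=T\sigma\cL$. These definitions are equivalent to those of Ref.~\cite{HHC}. We write $m$ for the atomic mass, $n$ and $s$ for the particle and entropy densities, $\hbar^2\tilde g/m$ for the coupling constant, and $\lambda_{dB}$ for the de Broglie wavelength.

The closest theory is that of Ran\c{c}on, Chin and Levin \cite{RCL}. They treated free bosons with a phenomenological lifetime and Gaussian fluctuations with Ohmic damping, both in the normal phase only. They found that $\cS$ and $\cL$ depend on the damping mechanism, and inferred a sign change of $\cS$ at the transition. Heat transport by a damped order parameter in superconductors has been studied in the Gaussian and Hartree approximations and by scaling arguments \cite{TDGL}. Uchino and Brantut \cite{UB} obtained $\cS$ and $\cL$ for a point contact between cold condensates. To our knowledge, no earlier work gives an exact relation between the two coefficients through the Berezinskii--Kosterlitz--Thouless (BKT) transition.

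In this article we establish the relation
\begin{equation}
\cL=\cS(\theta-\cS),\qquad 0\le\cS\le\theta,
\label{law}
\end{equation}
and find what replaces it for other kinds of damping. We proceed in three steps, each based on a standard model (see methods). Step A: We treat the fluctuation and superfluid regimes with the stochastic Gross--Pitaevskii equation. Step B: We treat the normal gas with the quantum Boltzmann equation. Step C: We treat a gas with no bath by two-fluid hydrodynamics with free vortices. Within each model the results need no further approximation. The proofs are in the supplemental material.

In Step A the field has the Ohmic damping of Ref.~\cite{RCL}, with dimensionless strength $\gamma$, and the interaction is kept in full. If the bath moves at a small velocity $u$, the gas follows it in equilibrium and carries fluxes $j_p=n_nu$ and $j_s=su$. This defines the normal density $n_n$ and the entropy density $s$ of the field as equilibrium averages. The key observation is that the friction force of an Ohmic bath is proportional to the heat current. A temperature gradient therefore acts like a moving bath, and we obtain
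\begin{equation}
G_{12}=\frac{\hbar n_n}{2\gamma mT},\qquad G_{22}=\frac{\hbar s}{2\gamma mT}
\label{exact}
\end{equation}
for every $\tilde g>0$, $\gamma>0$, $\mu$, $T$ and system size. Equivalently,
\begin{equation}
\cS=\frac{\hbar n_n}{2\gamma mT\sigma},\qquad K=\frac{\hbar}{2\gamma m}\,(s-n_n\cS).
\end{equation}
Eliminating $\gamma\sigma$ gives equation (\ref{law}) with $\theta=s/n_n$. The bounds on $\cS$ follow from $n_n>0$ and $\cL\ge0$.

The logarithmic divergence of $G_{12}$ in Gaussian theory \cite{RCL} is thus that of the ideal-gas density. With interactions $G_{12}$ is finite and positive on both sides of the transition. As $\sigma$ diverges, $\cS$ and $\cL$ vanish with $\cL/\cS\to\theta$. Inserting the Nelson--Kosterlitz jump $4/\lambda_{dB}^2$ of the superfluid density \cite{NK} into equation (\ref{exact}) predicts that $G_{12}$ drops by $1/\pi\hbar\gamma$ on entering the superfluid.

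In Step B the atoms collide with each other and also lose momentum at a rate $1/\tau(E)$, where $E$ is the single-atom energy. In terms of the Hartree--Fock fugacity $0<z<1$, define
\begin{equation}
\theta=\frac sn=\frac{2\Li_2(z)}{\Li_1(z)}-\ln z,\qquad
\cL_0=\frac{6\Li_3(z)}{\Li_1(z)}-\frac{4\Li_2(z)^2}{\Li_1(z)^2}.
\end{equation}
If $1/\tau$ is linear in $E$, then at any collision rate
\begin{equation}
\cS-\theta=\left[\cL+(\cS-\theta)^2\right]T\,\frac{d\ln\tau}{dE}\bigg|_{E=\mu+T\theta}.
\label{mott}
\end{equation}
This is a Mott formula in which the bracket replaces $\pi^2/3$. The Ohmic rate $1/\tau=2\gamma(E-\mu)/\hbar$ turns it into equation (\ref{law}), now with full Bose statistics.

To go beyond linear rates we use a property of 2D contact collisions. Let atoms of each energy have their own drift velocity. The linearized collision integral then acts on these velocities exactly as a network of positive resistors acts on voltages. Consequently, for any $\tau(E)$ bounded between positive constants,
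\begin{equation}
\cS>-\ln z>0,\qquad
\begin{cases}\cS\ge\theta&\text{if $\tau$ is nondecreasing},\\ \cS\le\theta&\text{if $\tau$ is nonincreasing}.\end{cases}
\label{sign}
\end{equation}

Weak short-range disorder gives a constant $\tau$ in 2D. Then $\cS=\theta$, and the Wiedemann--Franz law takes the form
\begin{equation}
\cL=\frac{\cL_0}{1+r\nu\tau},\qquad \nu=\frac{\hbar\tilde g^2n}{4m},\qquad \frac3{\pi^2}\le r\le3 .
\label{WF}
\end{equation}
The number $r$ depends on $z$ and $\nu\tau$, but the bounds hold for all their values, and $r\to1$ as $z\to0$. Setting $\nu=0$ recovers the free result of Ref.~\cite{RCL}. The opposite limit gives the thermal conductivity of the clean gas, $K=4T\cL_0/r\hbar\tilde g^2$. It starts at $8T/\hbar\tilde g^2$ in the classical gas and falls inversely with the phase space density, since $\cL_0\simeq6\zeta(3)/n\lambda_{dB}^2$ as $z\to1$. The corresponding 3D problem has been treated numerically \cite{GR}.

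In Step C a uniform gas flows through a periodic pattern of hard obstacles, with a unit cell of any size and shape. Let $\kappa$ be the heat conductivity relative to the normal fluid. Let $\sigma_v$ be the conductivity of the superflow, which is limited by free vortices. It is negligible in the normal gas and infinite in the superfluid. We find
\begin{equation}
\sigma=Y+F\sigma_v,\qquad \cS=\theta\,\frac Y\sigma,\qquad \cL=\cS(\theta-\cS)+\frac{F\kappa}{T\sigma},
\label{hydro}
\end{equation}
with $\theta=s/n$. The factor $F$ is purely geometric, and $Y$ lies between positive bounds that are independent of $\sigma_v$ and $\kappa$. The geometry can be eliminated altogether:
\begin{equation}
\cL=(\theta-\cS)\left(\cS+\frac{\kappa}{T\theta\sigma_v}\right).
\end{equation}
For straight channels of width $w$ and shear viscosity $\eta$, we have $Y=Fn^2w^2/12\eta$. The last term of equation (\ref{hydro}) is then at most $12\theta^2l^2/w^2$, where $l=\sqrt{\kappa\eta/T}/s$ is of the order of the mean free path.

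The two ends of this crossover have known counterparts. Hydrodynamic electron fluids have $\cS\simeq s/n$ and a small Lorenz number \cite{electron}. In a phase-fluctuating superconductor without normal flow, $\cL$ vanishes with the phase relaxation rate \cite{Davison}. Equation (\ref{hydro}) shows that $\cL$ is not small between these ends. It reaches $\theta^2/4$ where $\cS=\theta/2$, because normal flow and superflow run in opposite directions and transport heat, as the two carriers do in a bipolar semiconductor.

For wide channels this peak lies close to the transition, provided $\eta$ and $\kappa$ stay finite there. Its height is then fixed by the critical entropy per atom. Scale invariance gives $Ts=2e-\mu n$, where $e$ is the energy density. At the critical point, as $\tilde g\to0$, one has $n\lambda_{dB}^2=\ln(380/\tilde g)$ and $\mu/T=O(\tilde g\ln\tilde g)$ \cite{PRS}, while $e\lambda_{dB}^2/T$ tends to the ideal-gas value $\pi^2/6$. Hence
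\begin{equation}
\cL_{\rm peak}\simeq\frac{\pi^4}{36\ln^2(380/\tilde g)} .
\end{equation}

The sign of $\cS$ survives confinement. In any circular trap, including one with a superfluid core and a normal tail, the hydrodynamic equations give $\cS\ge0$ between any two radii. Superfluid counterflow is contained in these equations and does not reverse the sign. The negative values in Ref.~\cite{HHC} therefore cannot be a stationary linear-response coefficient of any of the three models. They were obtained from an ansatz for forces that were too small to measure. We have not reanalyzed those data.

In conclusion, the Seebeck coefficient and Lorenz number of the 2D Bose gas each depend on the damping, but equations (\ref{law}), (\ref{mott}) and (\ref{hydro}) tie them together exactly. We have taken the three models as given, and have not computed the critical conductivity, which drops out of the relations. A box trap with obstacles could test the predicted peak using only $\cS$, $\cL$ and the equation of state.

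\section{Methods}

In Step A the field occupies a periodic square of area $\Omega$. It has $N_c$ Fourier modes $\psi_k$, those below a momentum cutoff, and obeys \cite{Blakie}
\begin{equation}
\hbar(i-\gamma)\dot\psi_k=\frac{\partial\cH}{\partial\psi_k^*}+\xi_k,\qquad
\cH=\int d^2r\left[\frac{\hbar^2}{2m}\left(|\nabla\psi|^2+\tilde g|\psi|^4\right)-\mu|\psi|^2\right].
\label{sgpe}
\end{equation}
The complex white noise has $\langle\xi_k(t)\xi^*_{k'}(t')\rangle=2\hbar\gamma T\delta_{kk'}\delta(t-t')$, so the stationary distribution is proportional to $e^{-\cH/T}$. The momentum, particle current and heat current along $x$ are \cite{TDGL}
\[
P=\sum_k\hbar k_x|\psi_k|^2,\qquad J=\frac Pm,\qquad J_q=-\frac{\hbar^2}{m}\sum_kk_x\,\mathrm{Im}(\psi_k^*\dot\psi_k).
\]
We use the Kubo formula in its Einstein form, $G_{ab}=\lim_{t\to\infty}\langle X_aX_b\rangle/2T\Omega t$, with $X_1=\int_0^tJ\,dt'$ and $X_2=\int_0^tJ_q\,dt'/T$. A persistent supercurrent adds a nondissipative term to $\sigma$, which is the endpoint $\cS=\cL=0$ of equation (\ref{law}). The model describes the highly occupied modes, and its $n_n$ and $s$ refer to the modes retained.

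In Step B we scale momenta so that $\epsilon=k^2$ is the kinetic energy in units of $T$. We define
\[
f=\frac1{e^\epsilon/z-1},\quad \fb=1+f,\quad \rho=\epsilon f\fb,\quad D=\int_0^\infty\!\rho\,d\epsilon=\Li_1(z)=n\lambda_{dB}^2,
\]
with $T\ln z=\mu-2\hbar^2\tilde gn/m$. Brackets denote averages with weight $\rho/D$. An atom carries entropy $y=(E-\mu)/T=\epsilon-\ln z$, which has mean $\theta$ and variance $\cL_0$. A deviation $\delta f=f\fb\phi$ relaxes by the golden-rule contact collision integral,
\begin{equation}
f_1\fb_1\dot\phi_1=-\frac{8\nu}{\pi^2D}\int d^2k_3\,d^2k_4\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,W\,(\phi_1+\phi_2-\phi_3-\phi_4),
\label{coll}
\end{equation}
where $\mathbf k_2=\mathbf k_3+\mathbf k_4-\mathbf k_1$ and $W=f_1f_2\fb_3\fb_4=\prod_i(f_i\fb_i)^{1/2}$. By isotropy, $\phi=k_x\chi(\epsilon)$ keeps its form, which defines an operator $\hat C$ through $\dot\chi=-\hat C\chi$. The stationary Boltzmann equation for the drift velocity $\chi$ is $(\tau^{-1}+\hat C)\chi=-(\nabla\mu+y\nabla T)/m$, and the fluxes are $n\langle\chi\rangle$ and $n\langle y\chi\rangle$. Thus
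\begin{equation}
G_{ab}=\frac nm\left\langle y^{a-1}(\tau^{-1}+\hat C)^{-1}y^{b-1}\right\rangle .
\label{Gkin}
\end{equation}
This describes a real gas when $\tilde g\ll1$ and $-\ln z\gg\tilde g$.

In Step C the stationary linearized two-fluid equations for the normal velocity $\mathbf v$ are \cite{Khal,AHNS}
\begin{equation}
\begin{gathered}
\mathbf j_p=n\mathbf v-\sigma_v\nabla\mu,\qquad \mathbf j_s=s\mathbf v-\frac\kappa T\nabla T,\qquad \nabla\cdot\mathbf j_p=\nabla\cdot\mathbf j_s=0,\\
n\nabla\mu+s\nabla T=\eta\nabla^2\mathbf v+\zeta\nabla(\nabla\cdot\mathbf v).
\end{gathered}
\label{twofluid}
\end{equation}
On the walls $\mathbf v$ and the normal components of both fluxes vanish. Free vortices of density $n_f$ and diffusion constant $D_v$ give $1/\sigma_v=(2\pi\hbar)^2n_fD_v/T$. Here $\mu$ is the potential that drives the superflow, including its viscous part. The three second viscosities then combine into $\zeta=\zeta_2-2mn\zeta_1+m^2n^2\zeta_3\ge0$. The openings must be wide compared with the mean free path and, when $\sigma_v$ is finite, with the vortex spacing.

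\begin{thebibliography}{99}
\bibitem{HHC} E. L. Hazlett, L.-C. Ha and C. Chin, arXiv:1306.4018.
\bibitem{RCL} A. Ran\c{c}on, C. Chin and K. Levin, \emph{Bosonic thermoelectric transport and breakdown of universality}, arXiv:1311.0769.
\bibitem{TDGL} S. Ullah and A. T. Dorsey, Phys. Rev. B \textbf{44}, 262 (1991); I. Ussishkin, S. L. Sondhi and D. A. Huse, Phys. Rev. Lett. \textbf{89}, 287001 (2002). See also \emph{Critical scaling of thermal transport in model A dynamics for a superconductor}, arXiv:cond-mat/0411040.
\bibitem{UB} S. Uchino and J.-P. Brantut, arXiv:1906.09191.
\bibitem{NK} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. \textbf{39}, 1201 (1977).
\bibitem{GR} E. D. Gust and L. E. Reichl, arXiv:1207.6855.
\bibitem{electron} A. V. Andreev, S. A. Kivelson and B. Spivak, Phys. Rev. Lett. \textbf{106}, 256804 (2011); A. Lucas and S. Das Sarma, arXiv:1804.00665.
\bibitem{Davison} R. A. Davison, L. V. Delacr\'etaz, B. Gout\'eraux and S. A. Hartnoll, arXiv:1602.08171.
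\bibitem{PRS} N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 270402 (2001).
\bibitem{Blakie} P. B. Blakie \emph{et al.}, Adv. Phys. \textbf{57}, 363 (2008).
\bibitem{Khal} I. M. Khalatnikov, \emph{An Introduction to the Theory of Superfluidity} (Benjamin, 1965).
\bibitem{AHNS} V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. B \textbf{21}, 1806 (1980); Z. Wu, S. Zhang and H. Zhai, Phys. Rev. A \textbf{102}, 043311 (2020).
\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, Ann. Probab. \textbf{29}, 1061 (2001).
\bibitem{FGH} E. Faou, P. Germain and Z. Hani, J. Amer. Math. Soc. \textbf{29}, 915 (2016).
\bibitem{LGL} P. J. Ledwith, H. Guo and L. Levitov, Ann. Phys. \textbf{411}, 167913 (2019).
\bibitem{Ziman} J. M. Ziman, \emph{Electrons and Phonons} (Oxford, 1960).
\bibitem{strip} S. Li, A. V. Andreev and A. Levchenko, arXiv:2202.10472.
\bibitem{MS} M. Milgrom and S. Shtrikman, Phys. Rev. A \textbf{40}, 1568 (1989).
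\end{thebibliography}

\section{supplemental information}

\subsection{Ohmic damping and the moving bath}

We prove equation (\ref{exact}), setting $\hbar=1$ and $b=1/2\gamma mT$. Multiply equation (\ref{sgpe}) by $2k_x\psi_k^*$, take the imaginary part and sum over $k$. The term containing $\cH$ vanishes by translation invariance, leaving
\begin{equation}
dP+2\gamma mJ_q\,dt=dM,\qquad dM=2\sum_kk_x\,\mathrm{Im}(\psi_k^*\xi_k)\,dt .
\label{balance}
\end{equation}
The It\^o and Stratonovich readings of $dM$ differ by a multiple of $\sum_kk_x=0$. Hence $M$ is a martingale, with $\langle M^2\rangle=4\gamma Tt\sum_kk_x^2\langle|\psi_k|^2\rangle$.

A bath moving at velocity $u$ replaces $\xi_k$ by $\xi_k+i\gamma uk_x\psi_k$. The amplitudes $e^{ik_xut}\psi_k$ then obey equation (\ref{sgpe}) with $\cH-uP$ in place of $\cH$. The stationary distribution is therefore proportional to $e^{-(\cH-uP)/T}$, in either frame. Averaging $J$ and equation (\ref{balance}) to first order in $u$ identifies
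\begin{equation}
n_n=\frac{\langle P^2\rangle}{mT\Omega},\qquad s=\frac1{mT\Omega}\sum_kk_x^2\langle|\psi_k|^2\rangle .
\end{equation}
Equipartition, $\langle\psi_k^*\,\partial\cH/\partial\psi_k^*\rangle=T$, gives $s=(2e-\mu n)/T-N_c/\Omega$. This is the scale-invariant entropy formula used in Ref.~\cite{HHC}, apart from a constant set by the cutoff.

By equation (\ref{balance}), $X_2$ equals $bM$ plus a term of bounded variance. Thus $G_{22}=b^2\cdot2\gamma mTs=bs$.

For $G_{12}$, let $\mathcal A$ be the generator of the diffusion (\ref{sgpe}). Its noise is constant and nondegenerate, and for $\tilde g>0$ its drift points inward with cubic strength at large $|\psi|$. For such a diffusion, the Poisson equation with a polynomial source of zero mean has a solution of polynomial growth \cite{PV}. Let $\mathcal A\Phi=-J$. By It\^o's formula, $X_1$ equals, up to a term of bounded variance, the martingale $M'$ with
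\[
dM'=2\,\mathrm{Re}\sum_k\frac{\partial\Phi}{\partial\psi_k}\frac{\xi_k\,dt}{i-\gamma}.
\]
The covariation of $\xi_k\,dt$ with $dM$ is $2T\cdot i\gamma k_x\psi_k\,dt$, which is $2T/u$ times the shift caused by the moving bath. If $\mathcal A+u\mathcal V$ is the generator with the moving bath, it follows that $\langle M'M\rangle=2Tt\langle\mathcal V\Phi\rangle$. The average of $(\mathcal A+u\mathcal V)\Phi$ over $e^{-(\cH-uP)/T}$ vanishes by stationarity. To first order in $u$ this reads
\[
\langle\mathcal V\Phi\rangle=-\langle P\mathcal A\Phi\rangle/T=\langle PJ\rangle/T=\Omega n_n .
\]
Therefore $G_{12}=b\langle M'M\rangle/2T\Omega t=bn_n$.

Equation (\ref{mott}) is the kinetic version of this argument. Put $X=y-\theta$ and $\tau^{-1}=\alpha_0+\alpha_1X$. Collisions conserve momentum, so $\hat C1=0$ and $(\tau^{-1}+\hat C)^{-1}(\alpha_0+\alpha_1X)=1$. Multiply by $X$, average, and use equation (\ref{Gkin}). The result is $\alpha_0(\cS-\theta)+\alpha_1[\cL+(\cS-\theta)^2]=0$, as claimed.

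\subsection{Collisions as a resistor network}

The four momenta in equation (\ref{coll}) are the corners of a rectangle. This geometry is familiar from the 2D nonlinear Schr\"odinger equation \cite{FGH}, and reflections of 2D collisions have been used for Fermi liquids \cite{LGL}. In axes along the sides, rotated by an angle $\alpha\in[0,\pi)$,
\[
\mathbf k_1=(p_1,q_1),\quad \mathbf k_2=(p_2,q_2),\quad \mathbf k_3=(p_1,q_2),\quad \mathbf k_4=(p_2,q_1).
\]
The argument of the delta function is $2(\mathbf k_3-\mathbf k_1)\cdot(\mathbf k_4-\mathbf k_1)$, so the collision measure becomes $\frac12d\alpha\,dp_2\,dq_2$. For the vector $\phi=\mathbf k\chi$,
\[
\phi_1+\phi_2-\phi_3-\phi_4=\big(p_1(\chi_1-\chi_3)+p_2(\chi_2-\chi_4),\;q_1(\chi_1-\chi_4)+q_2(\chi_2-\chi_3)\big).
\]
The symmetrized form of the collision integral contains $W/4$ times the scalar product of two such vectors. All four energies, and hence $W$, are even in each of $p_1,p_2,q_1,q_2$ separately. The cross terms, proportional to $p_1p_2$ or $q_1q_2$, therefore integrate to zero. The four remaining terms are equal by relabeling. Using $\int d^2k=\pi\int d\epsilon$ we obtain
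\begin{equation}
\langle\chi'\hat C\chi\rangle=\frac{\nu}{D^2}Q(\chi',\chi),\qquad
Q(\chi',\chi)=\frac4{\pi^2}\int W\,p_1^2\,(\chi'_1-\chi'_3)(\chi_1-\chi_3),
\label{Q}
\end{equation}
where the integral is over $(p_1,p_2,q_1,q_2)\in\mathbb R^4$.

Change variables to $a=p_1^2$, $\epsilon=\epsilon_1$ and $\epsilon'=\epsilon_3$. Then $\hat C\chi(\epsilon)=\int\omega(\epsilon,\epsilon')[\chi(\epsilon)-\chi(\epsilon')]\,d\epsilon'$, with the positive rate
\begin{equation}
\omega=\frac{8\nu}{\pi^2D}\frac{\fb(\epsilon')}{\epsilon\fb(\epsilon)}\int_0^{\min(\epsilon,\epsilon')}\!\!\frac{\sqrt a\,da}{\sqrt{(\epsilon-a)(\epsilon'-a)}}\int dp\,f(p^2+\epsilon'-a)\,\fb(p^2+\epsilon-a).
\end{equation}
Since $W\le f_1\fb_1f_2/(1-z)^2$, the total rate $\int\omega\,d\epsilon'$ is at most $\omega_0=4\nu/(1-z)^2$.

The rate grows as $\epsilon$ approaches $\epsilon'$ from either side. To see this, note that $(\ln f)'=-\fb$ and $(\ln\fb)'=-f$, and that $\epsilon\fb(\epsilon)$ increases because $z(1+\epsilon)e^{-\epsilon}<1$. For $\epsilon>\epsilon'$, each of $1/\epsilon\fb(\epsilon)$, $(\epsilon-a)^{-1/2}$ and $\fb(p^2+\epsilon-a)$ decreases with $\epsilon$. For $\epsilon<\epsilon'$, put $a=c\epsilon$ with $0<c<1$. The integrand then depends on $\epsilon$ through the increasing factor $(\epsilon'-c\epsilon)^{-1/2}$ and through
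\[
f(p^2+\epsilon'-c\epsilon)\,\fb\big(p^2+(1-c)\epsilon\big)/\fb(\epsilon).
\]
The logarithmic derivative of this expression is at least
\[
c-(1-c)f\big((1-c)\epsilon\big)+f(\epsilon)=\fb(\epsilon)-(1-c)\fb\big((1-c)\epsilon\big)\ge0 .
\]

Let $\chi_\ell$ be the step function equal to one for $\epsilon>\ell$ and zero otherwise. Below the step, $-\hat C\chi_\ell=\int_\ell^\infty\omega\,d\epsilon'$. Above it, $-\hat C\chi_\ell=-\int_0^\ell\omega\,d\epsilon'$. Both pieces are nondecreasing, and the drop between them is at most $2\omega_0$. A monotone function is a constant plus a superposition of steps of one sign, so $2\omega_0-\hat C$ preserves monotonicity. It also preserves positivity.

With $\Lambda=2\omega_0+\sup\tau^{-1}$, we expand
\begin{equation}
(\tau^{-1}+\hat C)^{-1}=\sum_{j\ge0}\Lambda^{-j-1}\left[(2\omega_0-\hat C)+(\sup\tau^{-1}-\tau^{-1})\right]^j .
\label{series}
\end{equation}
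The bracket has norm at most $\Lambda-\inf\tau^{-1}$, both on bounded functions and on $L^2(\rho)$, so the series converges. Term by term, $\chi=(\tau^{-1}+\hat C)^{-1}1$ is positive, and it is monotone in the same direction as $\tau$ whenever $\tau$ is monotone. Now $\cS=\langle y\chi\rangle/\langle\chi\rangle$ is an average of $y>-\ln z$. The covariance $\langle y\chi\rangle-\theta\langle\chi\rangle$ has the sign of the slope of a monotone $\chi$. This proves equation (\ref{sign}).

\subsection{Bounds on the Lorenz number}

For constant $\tau$, equation (\ref{Gkin}) gives $\cL=\langle X\chi\rangle$ with $\chi=(1+\tau\hat C)^{-1}X$. This $\chi$ is nondecreasing by equation (\ref{series}), and
\[
\cL_0=\langle X^2\rangle=\cL+\nu\tau\,Q(\epsilon,\chi)/D^2 .
\]
Hence $r=Q(\epsilon,\chi)/D^2\langle X\chi\rangle$. To bound $r$ from below it suffices to bound this ratio for every step $\chi_\ell$.

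Write $Q(\epsilon,\chi_\ell)=\int WI$, where $I=(8/\pi^2)p_1^2(q_1^2-q_2^2)$ if $\epsilon_3\le\ell<\epsilon_1$ and $I=0$ otherwise. Note that $I\ge0$. Let $\mathcal E=\epsilon_1+\epsilon_2$. For a weight $e^{-j\mathcal E}$, antisymmetry in $q_1\leftrightarrow q_2$ allows us to drop the condition $\epsilon_3\le\ell$, and the Gaussian integrals give
\begin{equation}
\int e^{-j\mathcal E}I=\frac1j\int_\ell^\infty\epsilon\left(\epsilon-\frac2j\right)e^{-j\epsilon}d\epsilon=\frac{\ell^2e^{-j\ell}}{j^2}.
\label{gauss}
\end{equation}
We have $W=z^2e^{-\mathcal E}\fb_1\fb_2\fb_3\fb_4$. Where $I\ne0$, the inequalities $\fb_3\ge\fb(\ell)$ and $\fb_1\fb_4\ge\fb(\mathcal E)^2$ give
\[
W\ge z\fb(\ell)\,\fb_2\sum_{j\ge1}jz^je^{-j\mathcal E}.
\]
Both $\fb_2$ and $I$ are nonincreasing in $|q_2|$, and $I$ does not depend on $p_2$. By Chebyshev's integral inequality, replacing $\fb_2$ by its Gaussian mean $j\int_0^\infty e^{-j\epsilon}\fb\,d\epsilon$ can only lower the $j$th term. Summing over $j$,
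\begin{equation}
Q(\epsilon,\chi_\ell)\ge z\ell^2\fb(\ell)\int_0^\infty\fb(\epsilon)f(\epsilon+\ell)\,d\epsilon=\frac{z\ell^2\fb(\ell)}{e^\ell-1}\int_0^\ell f\,d\epsilon ,
\label{lower}
\end{equation}
where we used $(e^\ell-1)\fb(\epsilon)f(\epsilon+\ell)=f(\epsilon)-f(\epsilon+\ell)$.

The denominator is
\begin{equation}
D^2\langle X\chi_\ell\rangle=\int_0^\ell\! d\epsilon\int_\ell^\infty\! d\epsilon'\,\rho(\epsilon)\rho(\epsilon')(\epsilon'-\epsilon)\le\int_0^\ell\rho\,d\epsilon\int_\ell^\infty\epsilon\rho\,d\epsilon .
\label{upper}
\end{equation}
Integration by parts bounds the first factor:
\[
\int_0^\ell[f-f(\ell)]\,d\epsilon=\fb(\ell)\int_0^\ell(1-e^{\epsilon-\ell})f\,d\epsilon\le\fb(\ell)(1-e^{-\ell})\int_0^\ell f\,d\epsilon .
\]
In the second factor, $\epsilon\rho\le zZ(\epsilon)$ with $Z=\epsilon^2/4\sinh^2(\epsilon/2)$. The function $Z$ is log-concave and $Z(0)=1$, so $Z(\ell+\epsilon)\le Z(\ell)Z(\epsilon)$. Since $\int_0^\infty Z\,d\epsilon=\pi^2/3$, the second factor is at most $(\pi^2/3)zZ(\ell)$. The product of the two bounds is $\pi^2/3$ times the right side of equation (\ref{lower}). This proves $r\ge3/\pi^2$.

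For small $z$, insert $W\ge z^2e^{-\mathcal E}$ in the numerator and $\rho\le z\epsilon e^{-\epsilon}/(1-z)^2$ in the double integral of equation (\ref{upper}). Both integrals reduce to equation (\ref{gauss}) with $j=1$, which gives $r\ge(1-z)^4$.

In the other direction we start from the usual variational bound \cite{Ziman}. The Cauchy--Schwarz inequality $\cL_0^2\le\cL\,\langle X(1+\tau\hat C)X\rangle$ gives
\[
r\le R(z)=\frac{Q(\epsilon,\epsilon)}{D^2\cL_0}=\frac{\sum_{N\ge2}Q_Nz^N}{\sum_{N\ge2}c_Nz^N}.
\]
Expand $W=\sum z^Ne^{-\sum a_i\epsilon_i}$, with integers $a_1,a_2\ge1$, $a_3,a_4\ge0$ and $N=\sum a_i$. In the exponent, $p_1^2$ and $q_1^2$ have coefficients $A=a_1+a_3$ and $B=a_1+a_4$. Those of $p_2^2$ and $q_2^2$ are $A'=N-A$ and $B'=N-B$. Each pair $(A,B)$ occurs $\min(A,A',B,B')$ times. Gaussian integration and symmetrization in $A\leftrightarrow A'$ yield
\begin{equation}
Q_N=\frac N4\sum_{A,B=1}^{N-1}\frac{\min(A,A',B,B')\,(3N^2-8BB')}{(AA')^{3/2}(BB')^{5/2}} .
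\end{equation}
Partial fractions applied to $D^2\cL_0=6\Li_1\Li_3-4\Li_2^2$ give
\[
c_N=\frac{6H_3}N-\frac{2H_2}{N^2}-\frac{4H_1}{N^3},\qquad H_i=\sum_{B=1}^{N-1}B^{-i}.
\]
In particular $Q_2=c_2=2$, $Q_3=33/16$ and $c_3=7/4$. Thus $R=1+5z/32+O(z^2)$, and $r\to1$ as $z\to0$.

It remains to show that $Q_N\le3c_N$ for $N\ge3$. Take $B\le N/2$ by symmetry, and define
\[
U(a)=\int_a^{N-a}\frac{dA}{(AA')^{3/2}}=\frac{4(N-2a)}{N^2\sqrt{a(N-a)}} .
\]
The integrand is convex, and so is $U$ on $(0,N/2]$. Two applications of the midpoint inequality give
\[
\sum_A\frac{\min(A,A',B)}{(AA')^{3/2}}=\sum_{j=1}^B\sum_{A=j}^{N-j}\frac1{(AA')^{3/2}}\le\sum_{j=1}^BU(j-\tfrac12)\le\int_0^BU\,da=\frac{8\sqrt{BB'}}{N^2}.
\]
Summing over $B$, we find $Q_N\le12H_2/N-8H_1/N^2$. Since $H_2\le H_1$,
\[
N(3c_N-Q_N)\ge(18H_3-12H_2)+2H_1(N-6)/N^2 .
\]
The first term decreases with $N$ to $18\zeta(3)-2\pi^2>1.8$. The second is at least $-1$ for $N\ge3$. Hence $r\le3$, which completes the proof of equation (\ref{WF}).

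\subsection{Flow past obstacles}

Let $\Psi=(\delta\mu,\delta T)$, $\Theta=(1,\theta)$ and $\hat\Sigma=\mathrm{diag}(\sigma_v,\kappa/T)$. We impose a mean gradient $\Delta$ along $x$, so that $\Psi-\Delta x$ is periodic, and define $\hat G$ by the mean fluxes along $x$. The obstacles are piecewise smooth and leave an open path in that direction. Integrals run over the fluid in one cell and are divided by the cell area. The viscous dissipation is $\mathcal R(\mathbf v)=\int[\eta|\nabla\mathbf v|^2+\zeta(\nabla\cdot\mathbf v)^2]$.

Equations (\ref{twofluid}) and the no-flux conditions are the Euler equations of
\begin{equation}
\Delta\cdot\hat G\Delta=\min_\Psi\left\{\int\nabla\Psi\cdot\hat\Sigma\nabla\Psi+\max_{\mathbf v}\left[-2n\int\mathbf v\cdot\nabla(\Theta\cdot\Psi)-\mathcal R(\mathbf v)\right]\right\},
\end{equation}
where $\mathbf v=0$ on the walls. The derivative of the right side with respect to $\Delta$ is $-2$ times the mean fluxes, which identifies its value as $\Delta\cdot\hat G\Delta$.

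Let $\varphi$ minimize $\int|\nabla\varphi|^2$ with $\varphi-x$ periodic, and call the minimum $F$. The first term in braces is at least $F\Delta\cdot\hat\Sigma\Delta$, with equality for $\Psi=\Delta\varphi$. Using this $\Psi$ as a trial function gives an upper bound. Restricting $\mathbf v$ to be divergence free gives a lower bound, because the periodic part of $\Psi$ then drops out of the second term. Thus
\[
Y_0(\Theta\cdot\Delta)^2\le\Delta\cdot(\hat G-F\hat\Sigma)\Delta\le Y_1(\Theta\cdot\Delta)^2 .
\]
Here $Y_1=\max_{\mathbf v}[2n\int\mathbf v\cdot\nabla\varphi-\mathcal R]$, which is finite by the Poincar\'e inequality. The number $Y_0$ is the same maximum over divergence-free $\mathbf v$, and is positive because there is an open path. The middle form is nonnegative and vanishes when $\Theta\cdot\Delta=0$, so
\begin{equation}
\hat G=F\hat\Sigma+Y\,\Theta\Theta^\intercal,\qquad Y_0\le Y\le Y_1 .
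\label{rank}
\end{equation}
Comparison with equation (\ref{def}) gives equation (\ref{hydro}). In a straight channel $\varphi=x$, and Poiseuille flow attains both maxima, so $Y=Fn^2w^2/12\eta$.

The straight channel has been solved for graphene \cite{strip}, and the idea of a relation independent of geometry comes from the theory of composites \cite{MS}. Equation (\ref{rank}) also holds if the model is extended by an off-diagonal element $\Sigma_{12}$. This adds $F\Sigma_{12}/\sigma$ to $\cS$ and replaces $\kappa/T$ by $\kappa/T-\theta\Sigma_{12}$ in equation (\ref{hydro}). Both changes vanish as $w^{-2}$ for wide channels.

\subsection{Sign of the Seebeck coefficient in a trap}

Consider radial flow between two circles on which $v=0$. Heat enters at the inner circle and leaves at the outer one, so $j_p=0$ and $2\pi rj_s=I_s>0$. The densities and transport coefficients may be arbitrary positive functions of the radius $r$, with $1/\sigma_v=0$ in superfluid regions. The viscous dissipation $\mathcal R$, including all second viscosities, is the integral of a nonnegative quadratic form in $v$ and $\partial_rv$.

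The flux equations give $\partial_r\mu=nv/\sigma_v$ and $\partial_rT=T(sv-j_s)/\kappa$. Substituting them into the force balance shows that $v$ is the unique minimizer of
\[
\mathcal R(v)+\int d^2r\left[\left(\frac{n^2}{\sigma_v}+\frac{Ts^2}\kappa\right)v^2-\frac{2Tsj_s}{\kappa}\,v\right].
\]
Replacing $v$ by $|v|$ leaves the quadratic terms unchanged and does not raise the linear term. Hence $v\ge0$, and $\partial_r\mu\ge0$ everywhere. Multiplying the force balance by $v$ and integrating gives
\[
I_s(T_{\rm in}-T_{\rm out})=\mathcal R(v)+\int d^2r\left[\frac{n^2v^2}{\sigma_v}+\frac\kappa T(\partial_rT)^2\right]>0 .
\]
Therefore $\cS=(\mu_{\rm out}-\mu_{\rm in})/(T_{\rm in}-T_{\rm out})\ge0$. In this solution the normal fluid moves outward and the superfluid returns toward the hot side, so counterflow coexists with a nonnegative Seebeck coefficient.

\end{document}
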